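\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Generators and relations for the integral cohomology of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duan presented the integral cohomology rings of the adjoint groups $PSU(n)$, $PSp(n)$, $PE_6$ and $PE_7$. We give generators and relations for the integral cohomology ring of every compact connected Lie group $G$. They are read off from the simple factors of $G$ and, at each prime, from two flags attached to $\pi_1(G)$, together with a table of squares at the prime $2$. As a consequence, $H^*(G;\Z[\frac12])$ is always the cohomology ring of a product of simple Lie groups and circles.

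\begin{description}
\item[Mathematics Subject Classification:] 57T10, 55T10, 14M15
\item[Key words:] Lie groups; integral cohomology; Bockstein operations
\end{description}
\end{abstract}

\section{Introduction}

Throughout, Lie groups are compact and connected, and cohomology has integer coefficients unless others are displayed. In a graded commutative ring, odd elements are not required to have square zero.

Let $T$ be a maximal torus of a Lie group $G$. Starting from Schubert calculus on $G/T$, Duan \cite[Theorems 4.7 and 4.12]{D} gave generators and relations for $H^*(G)$ when $G=PSU(n)$, $PSp(n)$, $PE_6$ or $PE_7$. He proposed to reach the other non-simply connected groups by iterating Gysin sequences. We prove a single presentation that holds for all $G$. It covers the remaining simple groups, such as $SU(n)/\Z_m$, $PSO(2n)$ and the half-spin groups, and all central quotients of products. Earlier work is discussed in Section 4.5.

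By \cite[Theorem 1.2]{D}, $G$ is diffeomorphic to the product of its commutator subgroup and a torus, and the torus only contributes an exterior factor. So we assume that
\[
G=\widetilde G/Z,\qquad \widetilde G=G_1\times\cdots\times G_k,
\]
with $G_i$ simple and $1$--connected and $Z$ central. For a factor $Spin(N)$ we take $N\ge7$. Let $\ell$ be the rank of $G$ and $d_1,\dots,d_\ell$ the degrees of its basic Weyl invariants.

The first ingredient is the ring $A=A(G)=H^*(G/T)/\langle\operatorname{Im}\tau\rangle$, where $\tau:H^1(T)\to H^2(G/T)$ is the transgression. It is the Chow ring of the complexification of $G$ \cite{G}. The ring $A(\widetilde G)$ is known, see \cite{KN} and \cite[Table 2 and Lemma 2.1]{D3}. It is the tensor product of the rings
\begin{equation}\label{sc}
\Z[y_i]/\langle py_i,\,y_i^{k}\rangle,\qquad \deg y_i=2i,
\end{equation}
where each simple factor contributes the triples $(i,p,k)$ of Table 1.1. There $k_i$ is the least power of $2$ with $2ik_i\ge N$.

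\begin{center}
\textbf{Table 1.1.} The triples $(i,p,k)$\smallskip

{\small\begin{tabular}{l|l}
\hline\hline
$SU(n)$, $Sp(n)$ & none\\
$Spin(N)$ & $(i,2,k_i)$ for odd $i$ with $3\le i<N/2$\\
$G_2$ & $(3,2,2)$\\
$F_4$, $E_6$ & $(3,2,2),(4,3,3)$\\
$E_7$ & $(3,2,2),(5,2,2),(9,2,2),(4,3,3)$\\
$E_8$ & $(3,2,8),(5,2,4),(9,2,2),(15,2,2),(4,3,3),(10,3,3),(6,5,5)$\\
\hline
\end{tabular}}
\end{center}

Fix a prime $p$, put $\Gamma=\operatorname{Hom}(Z,S^1)\otimes\Z_{(p)}$, and let $\Gamma[p^a]$ be the subgroup killed by $p^a$. Each irreducible representation of a factor $G_i$ has a central character in $\Gamma$. We \emph{mark} the characters listed in Table 1.2, one for each applicable row and factor, and give each a \emph{height} $e=e(\chi)\geq1$. The marked characters generate $\Gamma$.

\begin{center}
\textbf{Table 1.2.} The marked characters\smallskip

{\small\begin{tabular}{l|l|l|l}
\hline\hline
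factor & $p$ & representation & $p^{e}$\\ \hline
$SU(n)$ & $p\mid n$ & standard & the $p$--part of $n$\\
$Sp(n)$ & $2$ & standard & the $2$--part of $2n$\\
$Spin(N)$ & $2$ & spin, or one half-spin & the least power of $2$ that is $\ge N/2$\\
$Spin(4m)$ & $2$ & vector & the $2$--part of $2m$\\
$E_6$ & $3$ & of dimension $27$ & $9$\\
$E_7$ & $2$ & of dimension $56$ & $2$\\
\hline
\end{tabular}}
\end{center}

The vector space $\Gamma/p\Gamma$ carries two flags,
\[
\mathcal N_1\subseteq\mathcal N_2\subseteq\cdots\qquad\text{and}\qquad
\mathcal O_1\subseteq\mathcal O_*\subseteq\mathcal O_2\subseteq\mathcal O_3\subseteq\cdots .
\]
Here $\mathcal N_e$ is spanned by the marked characters of height $\le e$, and $\mathcal O_a$ is the image of $\Gamma[p^a]$. The subspace $\mathcal O_*$ is spanned by $\mathcal O_1$ and, if $p=2$, the marked characters of the factors $Spin(4m+2)$.

As for any two flags, there is a basis $\{\bar x_j\}$ such that each of these subspaces is spanned by a part of it. Let $a_j$ and $e_j$ be the least integers with $\bar x_j\in\mathcal O_{a_j}$ and $\bar x_j\in\mathcal N_{e_j}$. Since $\mathcal N_e\subseteq\mathcal O_e$, we have $a_j\le e_j$. Call $j$ \emph{special} if $\bar x_j\in\mathcal O_*\setminus\mathcal O_1$. Lift $\bar x_j$ to $x_j\in\Gamma[p^{a_j}]$, regarded as an element of degree $2$ in $A$.

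\begin{theorem}\label{chow}
The ring $A(G)$ is the tensor product of $A(\widetilde G)$ and, for all $p$ and $j$, the rings
\begin{equation}\label{blk}
\begin{array}{ll}
\Z[x_j]/\langle p^{a_j}x_j,\ p^sx_j^{p^{e_j-s}}\ (0\le s<a_j)\rangle & \text{if $j$ is not special},\\[4pt]
\Z[x_j]/\langle 4x_j,\ 2x_j^2,\ x_j^{2^{e_j}}\rangle & \text{if $j$ is special}.
\end{array}
\end{equation}
\end{theorem}

We call the factors \eqref{sc} and \eqref{blk} belonging to $p$ the \emph{$p$--blocks}, and from now on $j$ runs over all of them. Each has the form
\[
\Z[x_j]/\langle p^sm_{j,s},\ 0\le s\le a_j\rangle,
\]
where $x_j=m_{j,a_j},\dots,m_{j,1},m_{j,0}$ are powers of $x_j$ whose exponents are strictly increasing powers of $p$. For $1\le s\le a_j$ let $v_{j,s}$ be the monomial $m_{j,s-1}/m_{j,s}$.

The prime $2$ requires one more datum. Theorem \ref{squares} exhibits a free $A/2$--module $M_1$ of rank $\ell$ with two explicit maps $\beta,\sigma:M_1\to A$. Fix any homogeneous basis $\{\bar\zeta_{j,s},\bar z_l\}$ of $M_1$ with $\beta\bar\zeta_{j,s}=2^{s-1}m_{j,s}$ and $\beta\bar z_l=0$. Such a basis exists by Lemma \ref{adm}.

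For a prime $p$ and $r\ge1$, let $W_r$ be the graded commutative $A$--algebra on odd generators $u_{j,s}$, $r\le s\le a_j$, of degree $\deg m_{j,s}-1$, subject to
\[
u_{j,s}^2=0\quad(p\text{ odd}),\qquad u_{j,s}^2=\sigma(\bar\zeta_{j,s})\quad(p=2).
\]
It is free over $A$ on the square free monomials in the $u_{j,s}$, and $W_{r+1}\subseteq W_r$. Let $\delta_r$ be the $A$--linear antiderivation of $W_r$ with $\delta_ru_{j,s}=p^{s-r}m_{j,s}$.

Finally, take symbols $\theta_1,\dots,\theta_\ell$ of degrees $2d_i-1$. For each $p$ the numbers $\deg m_{j,s-1}-1$, $1\le s\le a_j$, turn out to form a part of this list of degrees. Separately for each $p$, and in any way that respects degrees, rename distinct $\theta_i$ as $\rho_{j,s}$, with $\deg\rho_{j,s}=\deg m_{j,s-1}-1$. Rename the remaining ones as $z_l$, with $\deg z_l=\deg\bar z_l$ if $p=2$.

\begin{theorem}\label{main}
The ring $H^*(G)$ is isomorphic to the graded commutative $A$--algebra generated by $\theta_1,\dots,\theta_\ell$ and, for each prime $p$, by symbols $C_r(w)$ of degree $\deg w+1$, where $r\geq1$ and $C_r(w)$ is $A$--linear in $w\in W_r$. With $C_0=0$, the relations are, for each $p$,
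\begin{gather}
C_r(1)=0,\qquad C_r(u_{j,s})=p^{s-r}m_{j,s},\qquad pC_r(w)=C_{r-1}(w),\label{R1}\\
C_s(w')\,C_r(w)=(-1)^{\deg w'+1}C_r(\delta_s(w')\,w)\qquad(r\le s),\label{R2}\\
\rho_{j,s}\,C_r(w)=C_{r-1}(u_{j,s-1}w)-v_{j,s}C_r(u_{j,s}w)\qquad(r\le s),\label{R3}
\end{gather}
and, in the names belonging to $p=2$,
\begin{equation}\label{R4}
\rho_{j,s}^2=v_{j,s}^2\,\sigma(\bar\zeta_{j,s}),\qquad z_l^2=\sigma(\bar z_l).
\end{equation}
\end{theorem}

The presentation is finite, since one only needs $r\le\max a_j$ and square free monomials $w,w'$.

\begin{corollary}\label{prod}
There are central subgroups $Z_i\subseteq G_i$ and a ring isomorphism
\[
H^*(G;\Z[\tfrac12])\cong H^*(G_1/Z_1\times\cdots\times G_k/Z_k;\Z[\tfrac12]).
\]
If $Z$ has odd order, the same holds over $\Z$.
\end{corollary}

The prime $2$ cannot be included in general, see Example \ref{fail}.

Section 2 proves Theorem \ref{chow}. Section 3 constructs the odd degree classes from which all generators are made. Theorem \ref{main} and its corollary are proved in Section 4. Two calculations with characteristic polynomials are postponed to Section 5.

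\section{The bottom row of the spectral sequence of $G\to G/T$}

The Leray--Serre spectral sequence of $G\to G/T$ starts with the Koszul complex
\[
E_2^{*,*}(G)=H^*(G/T)\otimes\Lambda(t_1,\dots,t_\ell),\qquad d_2t_i=\tau(t_i).
\]
Here $H^2(G/T)$ is the weight lattice and $\tau$ is the inclusion of the character lattice of $T$ \cite[Theorem 2.4]{D}. Thus $A=E_3^{*,0}(G)$ and $A^2=\operatorname{Hom}(Z,S^1)$. We fix $p$ and put $R=\Z_{(p)}$. \emph{Until the end of Section 4.2, and in Section 5, $A$ and all integral groups are localized at $p$ unless $\Z$ is displayed.}

\subsection{The adjoint simple groups}

For an element $\chi$ of a commutative $R$--algebra put
\[
I_e(\chi)=\langle p^{e-i}\chi^{p^i},\ 0\le i\le e\rangle .
\]
If $p^e$ is the $p$--part of $n$, then $\operatorname{ord}_p\binom nk\ge e-\operatorname{ord}_pk$, with equality for $k=p^i\le p^e$. Hence
\begin{equation}\label{binom}
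I_e(\chi)=\langle\tbinom nk\chi^k,\ 1\le k\le n\rangle .
\end{equation}

We recall the cohomology of the orthogonal flag manifolds \cite{TW,MT}. The ring $\Omega=H^*(SO/U)$ is generated by classes $\gamma_k$ of degree $2k$, subject to
\begin{equation}\label{gam}
\gamma_{2k}+\sum_{0<i<2k}(-1)^i\gamma_i\gamma_{2k-i}=0 .
\end{equation}
So it is polynomial on the $\gamma_i$ with $i$ odd. Let $n=[N/2]$, and let $c_k$ be the elementary symmetric functions in the standard weights $\epsilon_1,\dots,\epsilon_n$. The natural map $Spin(N)/T\to SO/U$ gives
\begin{equation}\label{so}
H^*(Spin(N)/T)=\Omega[\epsilon_1,\dots,\epsilon_n]/\langle c_k-2\gamma_k\ (k\le n),\ \gamma_k\ (2k\ge N)\rangle .
\end{equation}
The class $\gamma_1$ is a weight of the marked spin representation.

\begin{lemma}\label{adj}
If $G$ is simple and adjoint, then $A=\Sym(\Gamma)/I\otimes A(\widetilde G)$. The ideal $I$ is generated by the $I_{e(\chi)}(\chi)$ for marked $\chi$ and, if $\widetilde G=Spin(4m+2)$, by $2\gamma_1^2$.
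\end{lemma}

\begin{proof}
For $SU(n)$, $Sp(n)$, $E_6$ and $E_7$ this restates \cite[(4.2)]{D}, in view of \eqref{binom}. For $G_2$, $F_4$, $E_8$ there is nothing to prove. Let $\widetilde G=Spin(N)$, where only $p=2$ matters.

If $N$ is odd, the roots span the lattice of the $\epsilon_i$. Dividing \eqref{so} by them imposes exactly $2\gamma_k=0$ for all $k$.

If $N=2n$, all $\epsilon_i$ become the vector character $x$, and the relations are $2x=0$ and $2\gamma_k=\binom nkx^k$. Let $q$ be the $2$--part of $n$. If $q>1$, then $2\gamma_k=0$ for $k<q$, and so $2\gamma_q=0$ by \eqref{gam}. The relations are therefore equivalent to $2x=x^q=0$ and $2\gamma_k=0$ for all $k$. If $q=1$, then $x=2\gamma_1$ and $x^2=0$. The relations are then equivalent to $x=2\gamma_1$, $4\gamma_1=0$ and $2\gamma_k=0$ for $k\ge2$.

In each case \eqref{gam} becomes $\gamma_{2k}=\gamma_k^2$, and the relations $\gamma_k=0$ become $\gamma_i^{k_i}=0$ for odd $i$. This is the assertion, with $y_i=\gamma_i$.
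\end{proof}

\subsection{Proof of Theorem \ref{chow}}

\begin{lemma}\label{add}
One has $I_{e+1}(\chi)\subseteq I_e(\chi)$ and $I_e(\chi+\chi')\subseteq I_e(\chi)+I_e(\chi')$. If $p^{e+1}\psi=0$, then $I_e(p\psi)=0$.
\end{lemma}

\begin{proof}
The first claim is clear, and the last follows from $p^i-i\ge1$. By \eqref{binom}, $I_e(\chi)$ is generated by the coefficients of the polynomial $(1+t\chi)^{p^e}-1$. Modulo $I_e(\chi')$ the binomial theorem gives $(1+t\chi+t\chi')^{p^e}=(1+t\chi)^{p^e}$. This proves the second claim.
\end{proof}

Let $PG=\prod PG_i$ be the adjoint group, and let $\overline\Gamma$ be its group $\Gamma$. Then $A$ is the quotient of $A(PG)=\bigotimes A(PG_i)$ by the kernel of $\overline\Gamma\to\Gamma$. By Lemma \ref{adj}, $A=\Sym(\Gamma)/I\otimes A(\widetilde G)$, where $I$ is generated by all the $I_{e(\chi)}(\chi)$ and by the elements $2\gamma_1^2$ of the factors $Spin(4m+2)$.

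The $x_j$ generate $\Gamma$, and $\dim\mathcal O_a$ is the number of cyclic summands of $\Gamma$ of order at most $p^a$. Comparing orders gives $\Gamma=\bigoplus(\Z/p^{a_j})x_j$.

If two elements of $\Gamma[p^e]$ differ by $p\psi$, then $p^{e+1}\psi=0$. By Lemma \ref{add}, the sum of the ideals $I_e(\chi)$ over a subset of $\Gamma[p^e]$ thus depends only on the span of that subset in $\Gamma/p\Gamma$. The marked characters of height $\le e$ span $\mathcal N_e$, and so do the $x_j$ with $e_j\le e$. Summing over $e$ we get
\[
\sum_{\chi\text{ marked}}I_{e(\chi)}(\chi)=\sum_jI_{e_j}(x_j).
\]

For $p=2$ the map $\chi\mapsto2\chi^2$ is additive on $\Gamma[4]$. It vanishes on $\Gamma[2]$ and on $\Gamma[4]\cap2\Gamma$, so it factors through $\mathcal O_2/\mathcal O_1$. Hence the elements $2\gamma_1^2$ generate the same ideal as the $2x_j^2$ with $j$ special.

Every relation now involves a single $x_j$, and removing the redundant ones leaves \eqref{blk}. The positive part of the integral ring $A(G)$ is finite, so it is the direct sum of its localizations. The theorem follows.\hfill$\square$

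\section{Constructions in $E_3^{*,1}(G)$}

Put $M=E_3^{*,1}(G;R)$, $M_r=E_3^{*,1}(G;\Z/p^r)$ and $M_0=0$. Since $E_2$ is torsion free, there are exact sequences of $A$--modules
\begin{equation}\label{bock}
M\xrightarrow{p^r}M\longrightarrow M_r\xrightarrow{\beta_r}A\xrightarrow{p^r}A .
\end{equation}
We write $\beta=\beta_1$, denote reduction mod $p$ by a bar, and let $V$ be the map induced by $p:\Z/p^{r-1}\to\Z/p^r$. Then $\beta_rV=\beta_{r-1}$.

As $H^{odd}(G/T)=0$, the edge maps send $A$, $M$ and $M_r$ to the cohomology of $G$. They are $A$--linear and commute with coefficient maps and Bocksteins, compare \cite[(3.3)--(3.5)]{D}. We use the same symbol for an element and its image.

\subsection{Admissible systems}

The next lemma is essentially due to Ka\v c \cite{K}.

\begin{lemma}\label{modp}
The $A/p$--module $M_1$ is free of rank $\ell$. The square free products of the elements of any homogeneous basis of $M_1$ form a basis of $H^*(G;\F_p)$ over $A/p$.
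\end{lemma}

\begin{proof}
By \cite[(3.2)]{D}, $H^*(G/T;\F_p)$ is the quotient of a polynomial ring $S$ in some number $m$ of variables by a regular sequence $g_1,\dots,g_m$. So $E_3(G;\F_p)$ is the Koszul homology over $S$ of the $m+\ell$ elements $g_i,\tau(t_i)$.

The quotient of $S$ by these elements is $A/p$, an Artinian complete intersection by Theorem \ref{chow}. Hence $m$ of them form a regular sequence generating the same ideal, and a change of basis replaces the other $\ell$ by zero. Thus $E_3(G;\F_p)$ is an exterior algebra over $A/p$ on $\ell$ elements of $M_1$. The higher differentials vanish on the rows $0$ and $1$, and therefore everywhere.
\end{proof}

\begin{definition}
A homogeneous basis $\{\bar\zeta_{j,s},\bar z_l\}$ of $M_1$, where $1\le s\le a_j$, is \emph{adapted} if $\beta\bar\zeta_{j,s}=p^{s-1}m_{j,s}$ and $\beta\bar z_l=0$. An \emph{admissible system} consists of homogeneous classes $\zeta_{j,s}\in M_s$ and $\rho_{j,s},z_l\in M$ such that $\{\bar\zeta_{j,s},\bar z_l\}$ is a basis of $M_1$ and, with $\zeta_{j,0}=0$,
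\begin{equation}\label{rho}
\beta_s\zeta_{j,s}=m_{j,s},\qquad \rho_{j,s}\bmod p^s=v_{j,s}\zeta_{j,s}-V\zeta_{j,s-1}.
\end{equation}
\end{definition}

In particular $\bar\rho_{j,s}=v_{j,s}\bar\zeta_{j,s}$.

\begin{lemma}\label{adm}
Classes satisfying \eqref{rho} exist, and any such classes extend to an admissible system. Every adapted basis is the reduction of an admissible system.
\end{lemma}

\begin{proof}
The $\zeta_{j,s}$ exist by \eqref{bock}. So do the $\rho_{j,s}$, because $\beta_s$ kills $v_{j,s}\zeta_{j,s}-V\zeta_{j,s-1}$.

The positive part $A^+$ of $A$ is the direct sum of the cyclic groups generated by the monomials in the $x_j$. A monomial has order $p^s$, where $s$ is least such that some $m_{j,s}$ divides it. Hence the elements $p^{s-1}m_{j,s}=\beta\bar\zeta_{j,s}$ generate the ideal $\operatorname{Im}\beta=\{y\mid py=0\}$. They do so minimally, since every proper divisor of $m_{j,s}$ has order greater than $p^s$.

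It follows that the $\bar\zeta_{j,s}$ are independent in $M_1/A^+M_1$, and so they extend to a basis of $M_1$. Subtracting combinations of the $\bar\zeta_{j,s}$, we may assume that $\beta$ kills the other basis elements. These lift to classes $z_l\in M$.

If an adapted basis is prescribed, its members $\bar\zeta_{j,s}$ differ from the ones just used by reductions of elements of $M$. Add those elements to the $\zeta_{j,s}$, then choose the $\rho_{j,s}$ and lift the prescribed $\bar z_l$.
\end{proof}

\subsection{Characteristic polynomials}

We use a relative form of the construction in \cite[Section 3.2]{D}. Let $Y$ be a connected complex of finite type whose cohomology is torsion free and even, and let $G/T\to Y$ be a map. Together with the classifying map $G/T\to BT$ it induces
\[
f:Q=H^*(Y\times BT)=H^*(Y)[\tau_1,\dots,\tau_\ell]\longrightarrow H^*(G/T),\qquad f(\tau_i)=\tau(t_i).
\]
Put $J=\ker f$. Write $P\in Q$ as $P=P^0+\sum h_i\tau_i$ with $P^0\in H^*(Y)$. If $P^0$ and $f(P)$ are both divisible by $p^r$, respectively both zero, then
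\[
\varphi(P)=\Big[\sum f(h_i)\otimes t_i\Big]
\]
is an element of $M_r$, respectively of $M$. The $\tau_i$ form a regular sequence, so $\varphi(P)$ does not depend on the $h_i$. In the first case it depends only on $P$ mod $p^r$, and
\begin{equation}\label{bphi}
\beta_r\varphi(P)=p^{-r}f(P-P^0)\quad\text{in }A.
\end{equation}

\begin{lemma}\label{sq}
For $p=2$ and $r=1$ one has $Sq^{2k}\varphi(P)=\varphi(Sq^{2k}P)$.
\end{lemma}

\begin{proof}
We follow \cite[Lemma 3.2]{DZ2}, with coefficients $\F_2$. The class $P$ lifts uniquely to $H^*(Y\times BT,G/T)$. Represent $h_i$ and $\tau_i$ by cocycles. Choose cochains $t_i$ on $ET$ with $dt_i=\tau_i$, and $c$ on $G/T$ with $dc=\sum h_i\tau_i$. Then $\varphi(P)$ is represented on $G$ by $\sum h_it_i-c$. So its coboundary in $H^*(Y\times ET,G)$ is the pullback of the lift of $P$. This coboundary map is injective on odd classes and commutes with $Sq^{2k}$.
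\end{proof}

\subsection{Squares}

Let $p=2$. By Lemma \ref{modp}, $M_1$ embeds in $H^*(G;\F_2)$. Taking $Y=G/T$ in Lemma \ref{sq} shows that it is stable under the $Sq^{2k}$. Define
\[
\sigma:M_1\to A,\qquad\sigma(\xi)=\beta\,Sq^{\deg\xi-1}\xi .
\]
This map is additive. The odd Steenrod squares vanish on $A/2$, so the Cartan formula gives $\sigma(y\xi)=y^2\sigma(\xi)$ for $y\in A$.

\begin{lemma}\label{cup}
If $\xi\in M$ or $\xi\in M_r$, then $\xi^2=\sigma(\bar\xi)$ in $H^*(G;R)$ or in $H^*(G;\Z/2^r)$, respectively.
\end{lemma}

\begin{proof}
Represent $\xi$ by an $R$--cochain $c$ with $dc=qc'$ and $dc'=0$, where $q=0$ or $2^r$. Since $c$ has odd degree, the coboundary formula for the cup--$i$ products gives
\[
d(c\cup_1c+q\,c\cup_2c')\equiv\pm2\,c\cup c\pmod{2q}.
\]
The cochain in brackets reduces mod $2$ to a representative of $Sq^{\deg\xi-1}\bar\xi$. Now divide by $2$. The sign is immaterial since $2\sigma(\bar\xi)=0$.
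\end{proof}

We now describe $M_1$, $\beta$ and $\sigma$. For a factor $Spin(N)$, recall that $\gamma_1\in A$ is the marked spin character and $\gamma_i=y_i$ for odd $i\ge3$. Also $\gamma_{2i}=\gamma_i^2$, and $\gamma_i=0$ for $2i\ge N$. In Table 3.1, $x$ is the character of the standard or vector representation, and $q$ is the $2$--part of $n$.

\begin{center}
\textbf{Table 3.1.} The classes $\xi_k$ of degree $2k-1$\smallskip

{\small\begin{tabular}{l|l|l|l}
\hline\hline
factor & classes & $\beta$ & $\sigma$\\ \hline
$SU(n)$ & $\xi_k$, $2\le k\le n$, $k\ne q$ & $\frac12\binom nkx^k$ if $k<q$, else $0$ & $0$\\
$Sp(n)$ & $\xi_{2k}$, $1\le k\le n$, $k\ne q$ & $\frac12\binom nkx^{2k}$ if $k<q$, else $0$ & $0$\\
$Spin(2n+1)$ & $\xi_k$, $2\le k\le n$ & $\gamma_k$ & $\gamma_{2k-1}$\\
$Spin(2n)$ & $\xi_k$, $2\le k\le n$, $k\ne q$ & $\gamma_k+x^k$ if $2k=q$, else $\gamma_k$ & $\gamma_{2k-1}$\\
\hline
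\end{tabular}

\medskip
\begin{tabular}{c|cccccccc}
\hline\hline
exceptional & $\xi_2$&$\xi_3$&$\xi_5$&$\xi_8$&$\xi_9$&$\xi_{12}$&$\xi_{14}$&$\xi_{15}$\\ \hline
$\beta$ & $0$&$y_3$&$y_5$&$y_3y_5$&$y_9$&$y_3y_9+y_3^4$&$y_5y_9$&$y_{15}$\\
$\sigma$ & $y_3$&$y_5$&$y_9$&$y_{15}$&$0$&$0$&$0$&$0$\\
\hline
\end{tabular}}
\end{center}

In the second part the indices are $2,3$ for $G_2$; $2,3,8,12$ for $F_4$; $2,3,5,8,9,12$ for $E_6$; $3,5,8,9,12,14$ for $E_7$; and all eight for $E_8$. A class $y_i$ that the factor does not have is read as $0$.

To a marked character $\chi$, with $b=2^{e(\chi)}$, we attach elements $g(\chi),h(\chi)\in A$. They are zero except that
\begin{itemize}
\item $g(\chi)=\sum_{0<i<b/2}\gamma_i\gamma_{b-i}$ for a spin character;
\item $g(\chi)=\gamma_b$ and $h(\chi)=\gamma_{2b-1}$ for a vector character;
\item $h(\chi)=y_3$ for the character of $E_7$.
\end{itemize}

List the marked characters $\chi_1,\chi_2,\dots$ by nondecreasing height. Call $i$ \emph{dependent} if there is a relation
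\begin{equation}\label{dep}
\sum_{l\in S}\chi_l+2\psi=0,\qquad\psi\in\Gamma,\quad\max S=i .
\end{equation}
For each dependent $i$ fix one such relation. Put $b=2^{e(\chi_i)}$ and $S'=\{l\in S\mid e(\chi_l)=e(\chi_i)\}$.

\begin{theorem}\label{squares}
For $p=2$ the $A/2$--module $M_1$ has a basis consisting of
\begin{enumerate}
\item[i)] a class $\iota_j$ of degree $1$ for each $2$--block \eqref{blk}, with $\beta\iota_j=\sigma\iota_j=2^{a_j-1}x_j$;
\item[ii)] the classes of Table 3.1, for each simple factor;
\item[iii)] a class $\eta_i$ of degree $2b-1$ for each dependent $i$, with
\[
\beta\eta_i=\sum_{l<l'\text{ in }S}(\chi_l\chi_{l'})^{b/2}+2^{b-1}\psi^b+\sum_{l\in S'}g(\chi_l),\qquad
\sigma\eta_i=\sum_{l\in S'}h(\chi_l).
\]
\end{enumerate}
\end{theorem}

The proof is given in Sections 5.1 and 5.2.

\section{The cohomology of compact Lie groups}

\subsection{The Bockstein spectral sequence}

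Fix $p$ and an admissible system. The assignment $u_{j,s}\mapsto\zeta_{j,s}\bmod p^r$ defines a homomorphism of $A$--algebras $\pi_r:W_r\to H^*(G;\Z/p^r)$; for $p=2$ this uses Lemma \ref{cup}. Put
\[
C_r(w)=\beta_r\pi_r(w)\in H^*(G;R).
\]
The reduction of $\beta_r$ mod $p^r$ is an antiderivation. Hence $C_r(w)$ reduces mod $p^r$ to $\pi_r(\delta_rw)$.

These classes satisfy the relations of Theorem \ref{main}. Indeed, \eqref{R1} is immediate, and for $p=2$ Lemma \ref{cup} gives \eqref{R4}. For an integral class $c$ one has
\[
c\cdot\beta_r(y)=(-1)^{\deg c}\beta_r(cy).
\]
Taking $c=C_s(w')$ gives \eqref{R2}. Taking $c=\rho_{j,s}$ gives \eqref{R3}, by \eqref{rho} and the rules $V(\zeta)\,y=V(\zeta\cdot(y\bmod p^{r-1}))$ and $\beta_rV=\beta_{r-1}$.

Let $\{\mathcal E_r\}$ be the Bockstein spectral sequence of $G$ \cite{Br}. It starts with $\mathcal E_1=H^*(G;\F_p)$ and ends with $(H^*(G)/\text{torsion})\otimes\F_p$. A class mod $p^r$ survives to $\mathcal E_r$, where the differential is induced by $\beta_r$. The rank $\nu_r$ of this differential is the number of summands $\Z/p^r$ in $H^*(G)$. If for every $r$ we have classes mod $p^r$ spanning $\mathcal E_r$, then their Bocksteins generate the $p$--torsion.

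Put $\mathfrak a_r=\langle p,\ m_{j,s}\ (s<r)\rangle\subseteq A$. Let $\Delta_r$ be the $\F_p$--space with basis the square free monomials in the $z_l$ and the $\rho_{j,s}$ with $s<r$.

\begin{lemma}\label{bss}
The map $w\otimes\vartheta\mapsto\pi_r(w)\vartheta$ is an isomorphism of complexes
\[
(W_r/\mathfrak a_rW_r\otimes\Delta_r,\ \delta_r\otimes1)\cong\mathcal E_r .
\]
The cohomology of the left side is spanned by the cocycles
\begin{equation}\label{cyc}
\Big(\prod_{j\in K}v_{j,r}u_{j,r}\Big)w\otimes\vartheta,\qquad w\in W_{r+1},\quad K\subseteq\{j\mid a_j\ge r\}.
\end{equation}
\end{lemma}

\begin{proof}
Modulo $p$ we have $\delta_ru_{j,r}=m_{j,r}$ and $\delta_ru_{j,s}=0$ for $s>r$. So the left side is the tensor product of a complex with zero differential and, for each $j$ with $a_j\ge r$, the complex
\[
\F_p[x_j]/\langle m_{j,r-1}\rangle\otimes\F_p\{1,u_{j,r}\},\qquad u_{j,r}\mapsto m_{j,r}.
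\]
The cohomology of the latter is $\F_p[x_j]/\langle m_{j,r}\rangle\otimes\F_p\{1,v_{j,r}u_{j,r}\}$. This proves the second claim. Since $v_{j,r}\bar\zeta_{j,r}=\bar\rho_{j,r}$, it also carries the first claim from $r$ to $r+1$. The case $r=1$ is Lemma \ref{modp}.
\end{proof}

Taking $r$ large, we see that the square free monomials in the $\ell$ classes $\rho_{j,s},z_l$ form a basis of $H^*(G;R)/\text{torsion}$. Rationally, $M$ embeds in $H^*(G)$ and has a basis in degrees $2d_1-1,\dots,2d_\ell-1$. Therefore
\begin{equation}\label{basis}
\text{the classes $\rho_{j,s},z_l$ form a basis of }M/\text{torsion}.
\end{equation}
This proves the assertion on degrees made before Theorem \ref{main}.

The lemma also gives the additive structure in closed form. Put $F(y)=(1-t^{\deg y})/(1+t^{\deg y-1})$. The Poincar\'e polynomial of $\mathcal E_r$ is
\[
\mathcal P_r=\prod_{i=1}^{\ell}(1+t^{2d_i-1})\prod_{a_j\ge r}\frac{F(m_{j,r-1})}{F(x_j)} .
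\]
The number of summands $\Z/p^r$ in $H^n(G)$ is the coefficient of $t^n$ in $t(\mathcal P_r-\mathcal P_{r+1})/(1+t)$.

\subsection{Completeness of the relations}

Let $\mathcal H$ be the localization at $p$ of the algebra presented in Theorem \ref{main}. In it the symbols $C_r(w)$ of the other primes vanish, and their relations \eqref{R1}--\eqref{R3} become trivial. So does \eqref{R4} if $p$ is odd. By Section 4.1, an admissible system defines a ring homomorphism $\Phi:\mathcal H\to H^*(G;R)$.

\begin{theorem}\label{local}
The map $\Phi$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $\mathcal T_r\subseteq\mathcal H$ be spanned by the elements $C_s(w)\vartheta$ with $s\le r$, where $\vartheta$ is a square free monomial in the $\theta_i$. By \eqref{R2} and \eqref{R4} it is an ideal, and by \eqref{R1} it is killed by $p^r$. The union $\mathcal T$ of the $\mathcal T_r$ is finite and contains every $x_j=C_{a_j}(u_{j,a_j})$.

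Thus $\mathcal H$ is spanned by $\mathcal T$ and the monomials $\vartheta$. By Lemma \ref{bss}, $\Phi$ maps $\mathcal T$ onto the torsion subgroup, and it maps the $\vartheta$ to a basis modulo torsion. So it suffices to show that $|\mathcal T|\le\prod_rp^{r\nu_r}$.

Put $\mathcal Q_r=(\mathcal T_r+p\mathcal T)/(\mathcal T_{r-1}+p\mathcal T)$. For $s<r$ the element $m_{j,s}$ lies in the ideal $\mathcal T_{r-1}$. Hence $w\otimes\vartheta\mapsto C_r(w)\vartheta$ defines a linear map
\[
\Psi:\mathcal E_r\cong W_r/\mathfrak a_rW_r\otimes\Delta_r\longrightarrow\mathcal Q_r .
\]
Relation \eqref{R3} gives
\begin{equation}\label{absorb}
\rho_{j,s}C_r(w)\equiv-C_r(v_{j,s}u_{j,s}w)\pmod{\mathcal T_{r-1}}\qquad(s\ge r).
\end{equation}
So the factors $\rho_{j,s}$ missing from $\Delta_r$ can be absorbed into $w$, and $\Psi$ is onto.

The map $\Psi$ kills coboundaries, because $C_r(\delta_rw)=\pm C_r(w)C_r(1)=0$. By \eqref{absorb} it sends the cocycle \eqref{cyc} to $\pm\prod_{j\in K}\rho_{j,r}\cdot C_r(w)\vartheta$. This is zero in $\mathcal Q_r$, since $C_r(w)=pC_{r+1}(w)$. Hence $\Psi$ kills all cocycles, and $\dim\mathcal Q_r\le\nu_r$.

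We can therefore choose at most $\nu_r$ elements of each $\mathcal T_r$ which together span $\mathcal T/p\mathcal T$. They generate the finite $p$--group $\mathcal T$, and those from $\mathcal T_r$ have order at most $p^r$. The bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

It remains to find classes $\theta_1,\dots,\theta_\ell\in E_3^{*,1}(G;\Z)$ which, for every $p$ and under the chosen names, belong to an admissible system. At $p=2$ this system must lift the chosen adapted basis. The classes $C_r(w)$ are torsion, hence integral. We then obtain a homomorphism from the presented algebra to $H^*(G)$, which is bijective at every prime by Theorem \ref{local}.

Let $L_d$ be the part of degree $2d-1$ of $E_3^{*,1}(G;\Z)/\text{torsion}$. If there is no $p$--block, any lifts of bases of the $L_d$ are admissible at $p$, by \eqref{bock} and Lemma \ref{modp}. So we need only consider $2$ and the finitely many primes that have blocks.

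Choose an admissible system at each of these primes, and a basis of each $L_d\neq0$. Order the classes $\rho_{j,s},z_l$ of degree $2d-1$ like the $\theta_i$ that they rename. Let $\varepsilon_{p,d}$ be their determinant with respect to the basis of $L_d$. It is a unit of $\Z_{(p)}$ by \eqref{basis}. We shall make all $\varepsilon_{p,d}$ equal to $1$ by the following moves. They preserve admissibility, and for $p=2$ they preserve the adapted basis.
\begin{enumerate}
\item[a)] Multiply a class $z_l$ by a unit.
\item[b)] Multiply $\rho_{j,s}$ by $1+p\mu$, where $\mu\in2\Z_{(p)}$. If $s>1$, compensate by subtracting $\mu\rho_{j,s}$ from $\zeta_{j,s-1}$ and the torsion class $\mu v_{j,s-1}\rho_{j,s}$ from $\rho_{j,s-1}$.
\item[c)] For odd $p$, multiply $x_j$ by a unit $\lambda$, and rescale $\zeta_{j,s}$ like $m_{j,s}$ and $\rho_{j,s}$ like $m_{j,s-1}$. This multiplies each $\rho_{j,s}$ by a number congruent to $\lambda$ mod $p$.
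\end{enumerate}
By a) and b) it suffices to achieve $\varepsilon_{2,d}\equiv1$ mod $4$, and $\varepsilon_{p,d}\equiv1$ mod $p$ for odd $p$. Note that if a class $\rho_{j,s}$ of the prime $p$ has degree $2d-1$, then $p$ divides $d$. For a block \eqref{blk}, $d$ is even a power of $p$.

Suppose first that $d$ is not a power of an odd prime. Changing the sign of a basis vector of $L_d$ if necessary, we get $\varepsilon_{2,d}\equiv1$ mod $4$. At an odd prime, each generator of degree $2d-1$ is either a $z_l$ or the only $\rho$ of a block \eqref{sc}. So a) or c) adjusts $\varepsilon_{p,d}$ without affecting other degrees.

Suppose next that $d$ is a power of an odd prime $p$. At every other prime all generators of degree $2d-1$ are $z_l$'s, and a) applies. It also applies at $p$ if some $z_l$ has this degree. For the remaining powers $d$ of $p$ we may assume that $\varepsilon_{p,d}\equiv\pm1$ mod $p$: this is automatic for $p=3$, and it is Lemma \ref{det} for $p\ge5$. The choice of basis of $L_d$ removes the sign.

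Now all $\varepsilon_{p,d}=1$. Choose $c\geq1$ at least as large as all the $a_j$. The maps $SL_n(\Z)\to SL_n(\Z/m)$ are onto, so each $L_d$ has a basis congruent mod $p^c$ to the local basis at each of our primes. Lift these bases to classes $\theta_i$. The $p$--primary torsion components of a lift can be changed independently for different $p$. So we can arrange that each $\theta_i$ is congruent to the corresponding $\rho_{j,s}$ or $z_l$ modulo $p^cM$. Substituting the $\theta_i$ for these classes preserves \eqref{rho} and all reductions mod $p$.\hfill$\square$

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{prod}]
Let $p$ be odd, so that each factor has at most one marked character, and put $\mathcal N_0=0$. The number of blocks \eqref{blk} with $e_j=e$ is $\dim\mathcal N_e/\mathcal N_{e-1}$. This is at most the number of factors of height $e$. Among these blocks, the number with $a_j>1$ is $\dim\mathcal N_e/(\mathcal N_{e-1}+\mathcal N_e\cap\mathcal O_1)$. This is at most the number of factors $SU(n)$ of height $e$, because the character of $E_6$ lies in $\mathcal O_1$.

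We can thus assign to the blocks distinct factors of height $e_j$ whose centers contain $\Z/p^{a_j}$. Let this subgroup be the $p$--part of $Z_i$, and let the $p$--part be trivial for the unassigned factors. Take all $Z_i$ of odd order. Then $G$ and $\prod G_i/Z_i$ have the same degrees and the same blocks at all odd primes. If $|Z|$ is odd, both also have the data of $\widetilde G$ at $2$. Apply Theorem \ref{main}.
\end{proof}

\begin{example}
We record the data for the simple groups named in the introduction.

i) The group $SU(n)/\Z_m$ has one block \eqref{blk} for each $p\mid m$. It is not special, and $p^a$, $p^e$ are the $p$--parts of $m$, $n$. If $m$ is even, take $\bar\zeta_a=\iota$ and $\bar\zeta_s=\xi_{2^{e-s}}$ for $s<a$. Then $u_a^2=2^{a-1}x$. If $k=2^{e-a}>1$, the class $z$ with $\bar z=\xi_k+x^{k-1}\iota$ has $z^2=2^{a-1}x^{2k-1}$. All other $u$, $\rho$, $z$ can be taken with square zero.

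ii) For $PSO(2n)$ with $n$ even, the blocks are $\Z[x]/\langle2x,x^q\rangle$ and $\Z[\gamma_i]/\langle2\gamma_i,\gamma_i^{k_i}\rangle$ for odd $i<n$. Their generators $u$ have squares $x$ and $\gamma_{2i-1}$. There is a class $z_k$ of degree $2k-1$ for each even $k\le n$ with $k\ne q$. If $i$ is the odd part of $k$, then
\begin{equation}\label{zk}
z_k^2=\gamma_{2k-1}+\gamma_i^{2k/i-2}\gamma_{2i-1},
\end{equation}
with the extra term $x^{q-1}$ when $2k=q$.

iii) For the half-spin group, put $\gamma_1=0$ in ii). The block of $\gamma_1$ disappears, and its class $\rho$ is replaced by a class $z$ of the same degree and square zero.

iv) For $PSO(2n)$ with $n$ odd, $\gamma_1$ generates a special block, whose generators $u$ have squares $2\gamma_1$ and $\gamma_3$. The blocks of $\gamma_3,\gamma_5,\dots$ are as in ii). There is a class $z_n$ of square zero, and a class $z_k$ for each even $k$ with $4\le k<n$. Formula \eqref{zk} holds, with $i=2$ when $k$ is a power of $2$.
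\end{example}

\begin{example}\label{fail}
Let $G=(SU(2)\times SU(16))/\Z_4$, where $\Z_4$ is generated by $(-1,\sqrt{-1})$. Then $A=\Z[x]/\langle4x,2x^8,x^{16}\rangle$, and the character $2x$ of $SU(2)$ is dependent. It gives a class $\eta$ of degree $3$ with $\beta\eta=2x^2$ and $\sigma\eta=0$. So $\eta+x\iota$ lifts to a class $z\in H^3(G)$ with $z^2=2x^3\ne0$.

The only product of quotients of the two factors with the same $H^2$ is $SU(2)\times(SU(16)/\Z_4)$. There all classes of degree $3$ have square zero. Thus Corollary \ref{prod} fails over $\Z$ for this $G$.
\end{example}

\subsection{Historical remarks}

The mod $p$ cohomology of the simple groups is classical. For the non-simply connected ones see Baum and Browder \cite{BB} and Ishitoya, Kono and Toda \cite{IKT}. Ka\v c \cite{K} treated it uniformly through $G\to G/T$ and determined $A/p$ for simple $G$.

Over the integers, Pittie \cite{P} computed the rings of $SO(n)$ and $Spin(n)$. The $1$--connected groups were treated by Duan and Zhao \cite{DZ1,D3}, and the four adjoint types by Duan \cite{D}, who returned to $PU(n)$ in \cite{D2}. We know of no published presentation for the general case.

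Two ideas in Theorem \ref{main} come from these papers. When all $a_j=1$, the classes $C_1(w)$ and their relations correspond to the classes $\mathcal C_I$ and their relations in \cite{DZ1,D}. The definition \eqref{rho} of $\rho_{j,s}$ extends \cite[(5.8)]{D}, which concerns the single block of $PSU(p^r)$. The new points are the splitting of $A$ into blocks for arbitrary $Z$, the relations between torsion of different orders in different blocks, the formula for squares, and the passage from $\Z_{(p)}$ to $\Z$.

One statement in \cite{D} needs a correction. Its Theorem 4.7 i) gives all odd generators of $H^*(PSp(n))$ square zero. For even $n$ with $2$--part $q$, Table 3.1 shows that $\xi_q+x^{q-1}\iota$ lifts to an integral class with square $x^{2q-1}\ne0$. For $PSp(2)=SO(5)$ this can be seen in the classical ring $\F_2[w_1,w_3]/\langle w_1^8,w_3^2\rangle$, where $w_3+w_1^3$ is integral and has square $w_1^6$. Our proofs do not use that statement.

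\section{Computing with characteristic polynomials}

In Sections 5.1 and 5.2, $p=2$. For homogeneous $P\in Q$ put $DP=Sq^{\deg P-2}P\in Q/2$. Then $D(PP')=P^2DP'+P'^2DP$, so $D$ kills squares. Lemma \ref{sq} gives
\begin{equation}\label{sphi}
\sigma\varphi(P)=\beta\varphi(DP).
\end{equation}

\subsection{The adjoint simple groups}

\begin{lemma}\label{simple}
Let $G$ be simple and adjoint. Then $M_1$ has a basis consisting of classes of degree $1$ and the classes of Table 3.1. Moreover, $Y$ can be chosen with the following property. For each marked $\chi$, with $b=2^{e(\chi)}$, there are $\omega\in H^2(Y)$ mapping to $\chi$ and $P_\chi\in J$ such that
\[
P_\chi^0=\omega^b+2g,\qquad g=g(\chi)\text{ in }A,\qquad\beta\varphi(DP_\chi)=h(\chi).
\]
\end{lemma}

\begin{proof}
\emph{Classical groups.} Take $Y=\mathbb{CP}^\infty$ for $SU(n)$ and $Sp(n)$, $Y=SO/U$ for $Spin(2n+1)$, and $Y=\mathbb{CP}^\infty\times SO/U$ for $Spin(2n)$. Let the generator $x$ of $H^2(\mathbb{CP}^\infty)$ map to the weight $\epsilon_1$. Lift $\epsilon_i$ to $x+(\epsilon_i-\epsilon_1)\in Q$, where the element of the root lattice in brackets is read in $H^2(BT)$. For $Spin(2n+1)$ the $\epsilon_i$ already lie in $H^2(BT)$. In that case put $x=0$ and disregard all mention of $q$.

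Let $U_k$ be $c_k$ for $SU(n)$, $c_k(\epsilon_1^2,\dots,\epsilon_n^2)$ for $Sp(n)$, and $c_k-2\gamma_k$ for $Spin(N)$. Note that $c_k^0=\binom nkx^k$. The map $f$ is onto. Its kernel $J$ is generated by $U_1,\dots,U_n$, by the $\gamma_k$ with $2k\ge N$ in the spin cases, and by $\mu=2x-(2\epsilon_1)$ for $Sp(n)$ and $Spin(2n)$.

For $k\ne q$ let $P_k=U_k$ if $U_k^0$ is even. Otherwise $q$ divides $k$, and we let $P_k$ be $U_k$ minus $U_q$ times the appropriate power of $x$. Modulo $2$, the ideal $J$ is generated by two kinds of elements. The first kind, $\mu$ and the $P_k$, vanish on $Y$. The second kind, $U_q$ and the $\gamma_i^{k_i}$ with $i$ odd, restrict to a regular sequence on $Y$.

Every element of $M_1$ is $\varphi(P)$ for some $P\in J/2$ vanishing on $Y$. Expand $P$ in these generators. By regularity, after subtracting trivial relations we may assume that the coefficients of the second kind vanish on $Y$. Such terms are killed by $\varphi$. So $\varphi(\mu)$ and the $\varphi(P_k)$ generate $M_1$. There are $\ell$ of them, hence they form a basis.

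Those of degree greater than $1$ are the classes of Table 3.1. The column $\beta$ follows from \eqref{bphi} and the relations of Lemma \ref{adj}. For $Spin(2n)$ one uses here that the term $x^{k-q}\gamma_q$ vanishes in $A$: for even $n$ because $k\ge2q$, and for odd $n$ because $xA^+=0$.

We turn to $\sigma$. For $Sp(n)$ all the $U_k$ and $P_k$ are squares mod $2$, so $D$ kills them. For $SU(n)$ with $n$ odd, $A^+=0$. In the other cases the Wu formula shows that $DU_k$ is the reduction of
\[
U_k'=U_{2k-1}+\sum_{0<i<k}U_iU_{2k-1-i}\in J .
\]
Let $k\ge2$, and read $\gamma_i=0$ for $SU(n)$.

Suppose that $n$ is even, or that $\widetilde G=Spin(2n+1)$. Then $U_i^0$ is even for odd $i$, and every $U_i^0$ vanishes in $A$. So the products in $U_k'$ contribute nothing to \eqref{bphi}, and
\[
\beta\varphi(DU_k)=\gamma_{2k-1}-\tfrac12\tbinom n{2k-1}x^{2k-1}=\gamma_{2k-1},
\]
since $q$ divides $\binom n{2k-1}$ and $\frac q2x^2=0$. A term $x^{k-q}U_q$ of $P_k$ adds only a multiple of $x^{2(k-q)}=0$.

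Suppose that $\widetilde G=Spin(2n)$ with $n$ odd. Then $DP_k$ has a lift $P'\in J$ with $P'\equiv U_k'$ mod $x$. Hence $\frac12P'^0\equiv\gamma_{2k-1}$ modulo $\langle2,x\rangle$. This ideal of $A$ vanishes above degree $2$, so the value is again $\gamma_{2k-1}$. By \eqref{sphi} this proves the column $\sigma$.

For a standard or vector character take $P_\chi=U_q$. The calculations just made give $g(\chi)$ and $h(\chi)$. For a spin character take $P_\chi=\gamma_b$. By \eqref{gam}, $\gamma_{b/2}\equiv\gamma_1^{b/2}$ mod $2$, and so
\[
\gamma_b\equiv\pm\gamma_1^b+2\sum_{0<i<b/2}\gamma_i\gamma_{b-i}\pmod4 .
\]
As $\gamma_1^b=0$ in $A$, this gives $g(\chi)$. It also gives $DP_\chi=0$.

\emph{Exceptional groups.} Here $2A^+=0$, so $\beta$ and $\sigma$ are determined by mod $2$ operations. For $G_2$, $F_4$, $E_6$, $E_8$ the center has odd order. The basis and the table are read from the Bocksteins and Steenrod squares in \cite[Theorem 1 and Lemma 3.2]{DZ2}, where our $y_{15}$ is the class $x_{30}+x_6^2x_{18}$. For $PE_7$ they are read from \cite[(4.6) and Lemma 4.4 d)]{D}.

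It remains to find $P_\chi$ for $E_7$. By \cite[Theorem 5.1 and Lemma 5.2]{D} there are seven weights, each congruent to the fundamental weight $\omega_2$ modulo the root lattice, whose elementary symmetric functions satisfy
\[
c_1=3\omega_2,\qquad c_2=4\omega_2^2,\qquad c_3=2y_3+2\omega_2^3
\]
in $H^*(G/T)$. Take $Y=\mathbb{CP}^\infty$ with $x\mapsto\omega_2$, lift the weights as above, and put $P_\chi=c_2-4x^2$. Then $P_\chi^0=17x^2$ and $DP_\chi=c_3+c_1c_2$. Since $\omega_2^2=0$ in $A$, we get $g(\chi)=0$, and \eqref{bphi} gives $h(\chi)=y_3$.
\end{proof}

\subsection{Proof of Theorem \ref{squares}}

In degree $1$ we have $\sigma=\beta$, and $\beta$ is an isomorphism onto $\Gamma[2]$. This gives the classes i). The classes ii) are pulled back from the groups $PG_i$.

Let $Y$ be the product of the spaces of Lemma \ref{simple}. Let $\omega_l$, $b_l$, $P_l$ belong to $\chi_l$, and regard $P_l$ as an element of $J$ through the map from $T$ to the adjoint torus. For a dependent $i$, lift $\psi$ in \eqref{dep} to $H^2(Y)$ and put
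\[
\omega=\sum_{l\in S}\omega_l,\qquad\lambda_i=\omega+2\psi .
\]
Since $\lambda_i$ vanishes in $\Gamma$, there is $\tau_i'\in H^2(BT)$ with $\lambda_i-\tau_i'\in J$. Let $t_i'\in H^1(T)$ correspond to $\tau_i'$. Define
\[
\eta_i=\varphi(P),\qquad P=(\lambda_i-\tau_i')^b-\sum_{l\in S}P_l^{\,b/b_l}\in J .
\]
This makes sense because $P^0$ is even. As $D$ kills squares, $DP=\sum_{l\in S'}DP_l$, and \eqref{sphi} gives the value of $\sigma\eta_i$.

By \eqref{bphi}, and since $2\beta\eta_i=0$, the element $\beta\eta_i$ is the image in $A$ of
\[
\tfrac12P^0=\tfrac12(\lambda_i^b-\omega^b)+\tfrac12\Big(\omega^b-\sum_l\omega_l^b\Big)-\sum_l\tfrac12\big((P_l^0)^{b/b_l}-\omega_l^b\big).
\]
We evaluate the three terms. Each will have order at most $2$, so signs do not matter.

The first term is $\psi(\lambda_i^{b-1}+\lambda_i^{b-2}\omega+\cdots+\omega^{b-1})$. In $A$ we have $\lambda_i=0$ and $\omega=-2\psi$, so it equals $-2^{b-1}\psi^b$. Here $2^b\psi=0$, because $b\omega=0$.

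For the second term, Lemma \ref{add} shows that $2y^{b/2}=0$ for every partial sum $y$ of the $\chi_l$, $l\in S$. For $0<k<b$ the number $\frac12\binom bk$ is odd only if $k=b/2$. Induction on $|S|$ now gives $\sum_{l<l'}(\chi_l\chi_{l'})^{b/2}$.

The summand $l$ of the third term is $g(\chi_l)$ if $b_l=b$. Otherwise it lies in the ideal $\langle P_l^0,\omega_l^{b_l}\rangle$, which vanishes in $A$. This proves the formula for $\beta\eta_i$.

The marked characters form a basis of $\overline\Gamma/2$, and the $\lambda_i$ form a basis of the kernel of $\overline\Gamma/2\to\Gamma/2$. There are $\ell-\dim\overline\Gamma/2$ classes of type ii). So we have listed exactly $\ell$ classes, and by Lemma \ref{modp} it suffices to show that they generate $M_1$.

The space $H^1(T;\F_2)$ is spanned by the $\iota_j$, the image $X$ of the root lattice, and the $t_i'$. After subtracting multiples of the $\iota_j$, a cocycle in $E_2^{*,1}(G;\F_2)$ has the form $c+\sum h_i\otimes t_i'$ with $c\in H^*(G/T;\F_2)\otimes X$. Then $\sum h_i\lambda_i=0$ in $A(PG)/2$.

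Since the heights are nondecreasing, Lemma \ref{adj} shows that $A(PG)/2$ is the tensor product of the rings $\F_2[\lambda_i]/\langle\lambda_i^{b_i}\rangle$ and one further factor. So the relations among the $\lambda_i$ are generated by the trivial ones and by $\lambda_i^{b_i-1}\cdot\lambda_i=0$.

Now $\eta_i$ is represented by $\lambda_i^{b_i-1}\otimes t_i'$ plus a term in $H^*(G/T;\F_2)\otimes X$. If $h$ lies in the ideal of the roots, then $h\otimes t_i'$ differs from such a term by a coboundary. Subtracting coboundaries and multiples of the $\eta_i$, we may therefore assume that all $h_i=0$. The cocycle then comes from $PG$. By the K\"unneth formula and Lemma \ref{simple}, its class is a combination of classes i) and ii).\hfill$\square$

\subsection{The determinants at primes $p\ge5$}

We use the lattices $L_d$ over $\Z$ and the determinants $\varepsilon_{p,d}$ of Section 4.3.

\begin{lemma}\label{det}
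Let $p\ge5$. After rescaling the $x_j$, there is an admissible system such that $\varepsilon_{p,d}\equiv\pm1$ mod $p$ for every $d=p^k$ for which no $z_l$ has degree $2d-1$.
\end{lemma}

\begin{proof}
Factors $E_8$ split off from $G$ and have only even degrees $d_i$, so we may assume that there are none. Then all blocks are of type \eqref{blk}. Take for $Y$ a product of copies of $\mathbb{CP}^\infty$, with $H^*(Y)=R[x_j]$ mapping onto $A$. The map $f$ is onto. Since $\widetilde G$ has no $p$--torsion, $J$ is minimally generated by linear forms and lifts of basic Weyl invariants. The image $J^0$ of $J$ in $R[x_j]$ is the kernel of $R[x_j]\to A$.

Choose $U_{j,s}\in J$ with $U_{j,s}^0=-p^sm_{j,s}$ for $0\le s\le a_j$. The classes
\[
\zeta_{j,s}=\varphi(U_{j,s}),\qquad\rho_{j,s}=\varphi(v_{j,s}U_{j,s}-pU_{j,s-1})
\]
satisfy \eqref{rho}. Extend them to an admissible system by Lemma \ref{adm}.

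Let $d=p^k$ be as in the statement, and put $K=\{j\mid e_j\ge k\}$. The rank of $L_d$ is the number of $j\in K$ with $a_j>e_j-k$. On the other hand
\[
|K|\le\#\{\text{factors }SU(n_i)\text{ with }d\mid n_i\}\le\operatorname{rank}L_d .
\]
So these numbers are all equal, and $a_j>e_j-k$ for every $j\in K$. The characters $\chi_i=\sum_j\alpha_{ij}x_j$ of these factors form a basis of $\Gamma/p\Gamma$ modulo $\mathcal N_{k-1}$. Their heights are the $e_j$, $j\in K$, in some order.

The module $J/Q^+J$ has in degree $2d$ the basis $c^{(i)}$, the $d$--th elementary symmetric functions in the standard weights of the $SU(n_i)$. We lift these weights to $Q$ so that $(c^{(i)})^0=\binom{n_i}d(\sum_j\alpha_{ij}x_j)^d$.

Pulling back to $\prod SU(n_i)$ embeds $L_d$ in $\bigoplus\Z c^{(i)}$, and after localization it sends $\varphi(P)$ to the class of $P$ in $J/Q^+J$. The image contains each $pc^{(i)}$, since this is already true for $PSU(n_i)$ by \cite[Lemma 4.6 i), ii)]{D}. For $j\in K$ write
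\[
-U_{j,e_j-k}\equiv\sum_ig_{ji}c^{(i)}\pmod{Q^+J}.
\]
The class $\rho_{j,e_j-k+1}$, which has degree $2d-1$, then maps to $\sum_ig_{ji}\,pc^{(i)}$.

Restrict this congruence to $Y$ and compare the coefficients of $x_l^d$ for $l\in K$. The order of $x_l^{d-1}$ in $A$ is $p^{e_l-k+1}$, so $Q^+J$ contributes multiples of that number. Hence the matrix $(g_{ji})$ is inverse mod $p$ to
\[
B_{il}=p^{k-e_l}\tbinom{n_i}d\alpha_{il}^d .
\]
These entries lie in $R$ because $(c^{(i)})^0\in J^0$. In particular $(g_{ji})$ is invertible over $R$. By \eqref{basis} the $pc^{(i)}$ therefore form a basis of $L_d$, and $\varepsilon_{p,d}=\pm\det(g_{ji})$.

Write $n_i=p^{e(\chi_i)}n_i'$. Then $p^{k-e(\chi_i)}\binom{n_i}d=n_i'\binom{n_i-1}{d-1}\equiv n_i'$ mod $p$, and so
\[
\pm\varepsilon_{p,d}^{-1}\equiv\det B\equiv\det(\alpha_{il})\prod_in_i'\pmod p .
\]
The right side depends on $d$ only through the set $K$. The sets $K$ that occur are nested. Go through the nonempty ones from the smallest to the largest, each time applying move c) to one $x_j$ with $j$ in the current set and not in the previous one. This makes all these determinants congruent to $\pm1$.
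\end{proof}

\end{document}
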